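# Ehrhart coefficients and orbifold cohomology via the squaring map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapledon proved that the weighted δ-vector of a stacky fan with convex support lists the orbifold Betti numbers of its toric stack. We give a short proof that uses only basic topology. Each sector of the stack has a compact model with two natural partitions. One shows that the eigenvalues of the squaring map on $H^m$ are at least $2^{m/2}$. The other shows that they are at most $2^{m/2}$. The theorem then follows by adding Euler characteristics.

## 1. Introduction

### The theorem

Let $N\cong\mathbb Z^d$ be a lattice. Let $\Sigma$ be a rational simplicial fan in $N_{\mathbb R}$ whose support $C$ is convex and $d$-dimensional. Choose nonzero lattice points $b_1,\dots,b_r$, one on each ray. These data define a toric Deligne–Mumford stack $\mathcal X$ [BCS], recalled in §2.

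Let $\psi:C\to\mathbb R$ be linear on each cone, with $\psi(b_i)=1$, and put $Q=\{v\in C:\psi(v)\le1\}$. The Ehrhart δ-vector and the weighted δ-vector are

$$\delta_Q(t)=(1-t)^{d+1}\sum_{m\ge0}|mQ\cap N|\,t^m,$$

$$\delta^0(t)=(1-t)^{d+1}\sum_{m\ge0}\ \sum_{v\in mQ\cap N}t^{\,m+\psi(v)-\lceil\psi(v)\rceil}.$$

All cohomology has rational coefficients.

**Theorem** (Stapledon [St, Theorem 4.3]). *We have*

$$\delta^0(t)=\sum_{j\in\mathbb Q}\dim H^{2j}_{\rm orb}(\mathcal X)\,t^j .$$

*The coefficient of $t^i$ in $\delta_Q(t)$ is $\sum_{2i-2<j\le 2i}\dim H^j_{\rm orb}(\mathcal X)$.*

### Earlier proofs

Mustață and Payne [MP] treated reflexive polytopes. Stapledon's proof combines a lattice-point formula refining that of Betke and McMullen [BM], the description of the inertia stack in [BCS], and the following fact:

> A simplicial toric variety whose fan has convex, full-dimensional support has no odd cohomology, and its even Betti numbers form the $h$-vector of the fan.

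This fact contains the difficulty. I know of four routes to it.

1. Stapledon quotes Danilov's theorem on the Chow and cohomology rings of complete simplicial toric varieties [Da, Theorem 10.8]. For other fans he compactifies, proves that a restriction map of Chow groups is onto, and applies Poincaré duality.
2. For projective varieties there is an elementary shelling argument [Fu, §5.2]. De Cataldo, Migliorini and Mustață [dCMM] extend this approach to convex support. Fans that are not quasi-projective must first be subdivided.
3. One can show that equivariant cohomology is a free module and then pass to ordinary cohomology. Freeness comes from Reisner's theorem [Re] or from sheaf theory on fans [BBFK].
4. The shortest route, noted in [dCMM], identifies the cohomology with that of a compact subvariety and deduces purity from general properties of Deligne's weight filtration. It needs mixed Hodge theory.

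### What is new

The contribution is a proof of the theorem, in full generality, that needs none of these inputs. It uses no Chow groups, commutative algebra, Hodge theory, equivariant cohomology, shelling, subdivision or Poincaré duality. Complete and non-complete fans are treated together, and the fact displayed above is proved along the way. The new step, to my knowledge, is the comparison of two partitions in §5.

Several ingredients are borrowed. The count in §3 is the standard one of [BM, MP, St]. The compact model is a quotient of a moment-angle complex. A retraction onto that complex is constructed inductively in [BP, §4.7]; we give a closed formula. Power maps were used to detect weights on toric varieties by Totaro [To] and Weber [We], and bounding weights from both sides is the usual pattern of a purity proof. Complexes whose terms correspond to the pieces of our partitions appear in [Fr].

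### What is quoted

We use the following textbook facts [Br, Ha]. Here $H_c^*$ is compactly supported cohomology of locally compact Hausdorff spaces.

* A closed subset $Y'\subseteq Y$ gives a long exact sequence $\cdots\to H^m_c(Y\setminus Y')\to H_c^m(Y)\to H_c^m(Y')\to\cdots$, natural for proper maps that respect the decomposition.
* $H_c^*$ satisfies the Künneth formula and is invariant under proper homotopy. Also $H_c^*(\mathbb R^n)$ is $\mathbb Q$, in degree $n$, and $H_c^*([0,\infty))=0$.
* For a finite group $\Delta$ acting on $Y$, pullback identifies $H_c^*(Y/\Delta)$ with $H_c^*(Y)^\Delta$.
* A fibre bundle with fibre $\mathbb R^n$ induces an isomorphism on ordinary cohomology.

We take ordinary cohomology only of orbifolds and their deformation retracts, where the singular and sheaf theories agree.

## 2. The stack

Identify each cone with the set $\sigma\subseteq\{1,\dots,r\}$ of its rays, and write $\hat\sigma$ for the complement. Put $\beta(y)=\sum y_ib_i$ for $y\in\mathbb R^r$. Since $\Sigma$ is a simplicial fan, $\beta$ restricts to a homeomorphism

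$$L:=\{y\in\mathbb R^r_{\ge0}:\operatorname{supp}y\in\Sigma\}\longrightarrow C,$$

and $\psi(\beta(y))=\sum y_i$ for $y\in L$.

By definition $\mathcal X=[Z/G]$, where

$$Z=\{z\in\mathbb C^r:\{i:z_i=0\}\in\Sigma\}$$

and $G$ is the kernel of the map $(\mathbb C^*)^r\to N\otimes\mathbb C^*$ induced by $\beta$. Write $\mathbf e(y)=(e^{2\pi\sqrt{-1}\,y_i})_i$. Polar coordinates give $G=\Gamma\times R$, where

$$\Gamma=\{\mathbf e(y):y\in\mathbb R^r,\ \beta(y)\in N\},\qquad R=\{(e^{y_i})_i:y\in\mathbb R^r,\ \beta(y)=0\}.$$

The union of the $d$-dimensional cones is closed and dense in $C$, so every cone is a face of a $d$-dimensional cone $\omega$. The $b_i$ with $i\in\omega$ form a basis of $N_{\mathbb R}$. Hence the coordinate projections satisfy:

$$R\to\mathbb R_{>0}^{\hat\omega}\ \text{ is an isomorphism},\qquad \Gamma\to(S^1)^{\hat\omega}\ \text{ is onto, with finite kernel }\Gamma_\omega. \tag{1}$$

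For $g\in G$ let $\tau(g)=\{i:g_i\ne1\}$. The fixed locus of $g$ is $Z_{\tau(g)}$, where

$$Z_\tau=\{z\in Z:z_i=0\text{ for all }i\in\tau\}.$$

It is nonempty exactly when $\tau(g)\in\Sigma$. By (1), these $g$ form a finite set $I\subseteq\Gamma$. As $G$ is abelian, the inertia stack is $\coprod_{g\in I}[Z_{\tau(g)}/G]$.

Write $g\in I$ as $\mathbf e(a)$ with $a\in[0,1)^r$. At a fixed point, $g$ acts trivially along the $G$-orbit, so its degree shift is $\operatorname{age}(g)=\sum a_i$. The definition of orbifold cohomology [CR] therefore reads

$$H^s_{\rm orb}(\mathcal X)=\bigoplus_{g\in I}H^{\,s-2\operatorname{age}(g)}(Z_{\tau(g)}/G). \tag{2}$$

## 3. Counting lattice points

A lattice point $v\in C$ lies in $mQ$ exactly when $m\ge\lceil\psi(v)\rceil$. Summing over $m$ gives

$$\delta^0(t)=(1-t)^d\sum_{v\in C\cap N}t^{\psi(v)},\qquad \delta_Q(t)=(1-t)^d\sum_{v\in C\cap N}t^{\lceil\psi(v)\rceil}. \tag{3}$$

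Rounding exponents up commutes with multiplication by $1-t$. So the second assertion of the theorem follows from the first.

The lattice points of $C$ correspond to the $y\in L$ with $\mathbf e(y)\in\Gamma$. Sort them by $g=\mathbf e(y)\in I$ and by the cone $\sigma=\operatorname{supp}y\supseteq\tau(g)$. Given $g=\mathbf e(a)$ and $\sigma$, the coordinate $y_i$ ranges freely over $a_i+\mathbb Z_{\ge0}$ for $i\in\tau(g)$, and over $\mathbb Z_{\ge1}$ for $i\in\sigma\setminus\tau(g)$. Summing geometric series gives

$$\delta^0(t)=\sum_{g\in I}t^{\operatorname{age}(g)}h_{\tau(g)}(t),\qquad h_\tau(t):=\sum_{\tau\subseteq\sigma\in\Sigma}t^{|\sigma\setminus\tau|}(1-t)^{d-|\sigma|}. \tag{4}$$

By (2) and (4), it remains to prove the following.

**Proposition.** *For $\tau\in\Sigma$, the space $Z_\tau/G$ has no odd cohomology, and $\sum_q\dim H^{2q}(Z_\tau/G)\,t^q=h_\tau(t)$.*

## 4. A compact model

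Fix $\tau\in\Sigma$ and put

$$W=\{z\in Z_\tau:\ |z_i|\le1\text{ for all }i,\ \ \{i:|z_i|<1\}\in\Sigma\},\qquad K=W/\Gamma .$$

Both spaces are compact Hausdorff.

**Lemma.** $H^*(Z_\tau/G)\cong H^*(K)$.

*Proof.* On the open set where $z_i\neq0$ for all $i\in\hat\omega$, (1) gives a unique element of $R$ that rescales these coordinates to modulus $1$. So $Z_\tau/\Gamma\to Z_\tau/G$ is a fibre bundle with fibre $R\cong\mathbb R^{r-d}$. It now suffices to find a $\Gamma$-equivariant deformation retraction of $Z_\tau$ onto $W$. Set

$$\mu(z)=\max_{\sigma\in\Sigma}\ \min\big(\{1\}\cup\{|z_i|:i\notin\sigma\}\big),\qquad \rho(z)_i=\frac{z_i}{\max(|z_i|,\mu(z))}.$$

The function $\mu$ is continuous and positive on $Z_\tau$. If $\sigma$ attains the maximum, then $|\rho(z)_i|=1$ for all $i\notin\sigma$, so $\rho(z)\in W$. On $W$ we have $\mu=1$, so $\rho$ is the identity there. The homotopy $(1-s)z+s\rho(z)$ multiplies the coordinates by positive numbers that depend only on $s$ and the moduli $|z_i|$. It therefore stays in $Z_\tau$ and is equivariant. ∎

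## 5. Two partitions

The squaring map $F(z)=(z_1^2,\dots,z_r^2)$ preserves $W$. It descends to $K$ because $F(\gamma z)=\gamma^2F(z)$. For each cone $\sigma\supseteq\tau$, define

$$A_\sigma=\{[z]\in K:\ |z_i|<1\iff i\in\sigma\},\qquad B_\sigma=\{[z]\in K:\ z_i=0\iff i\in\sigma\}.$$

The $A_\sigma$ partition $K$, and so do the $B_\sigma$. For example, let $\mathcal X=\mathbb P^1$ and $\tau=\emptyset$, so that $K$ is a sphere. The first partition consists of the equator and two open hemispheres. The second consists of the two poles and an open cylinder.

Every piece $S$ satisfies $F^{-1}(S)=S$, so $F$ restricts to a proper self-map of $S$. List the $A_\sigma$ by increasing $|\sigma|$, or the $B_\sigma$ by decreasing $|\sigma|$. In either list, the union of any initial segment is closed. Now add the pieces one at a time. The map $F^*$ acts on the resulting long exact sequences, and taking a generalized eigenspace is exact. So for either partition:

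**(a)** Every eigenvalue of $F^*$ on $H^m(K)$ is an eigenvalue on $H_c^m(S)$ for some piece $S$.

**(b)** $E(K)=\sum_S E(S)$, where

$$E(S)=\sum_{m,q\ge0}(-1)^m\big(\text{algebraic multiplicity of }2^q\text{ on }H^m_c(S)\big)\,t^q .$$

To compute with the pieces, fix $\sigma$ and a $d$-dimensional cone $\omega\supseteq\sigma$. Put $k=|\sigma\setminus\tau|$ and $c=d-|\sigma|$.

### The first partition gives a lower bound

On $A_\sigma$, the coordinates indexed by $\hat\omega$ have modulus $1$. By (1) we can use $\Gamma$ to make them equal to $1$. This identifies

$$A_\sigma=\big(D^k\times(S^1)^c\big)/\Gamma_\omega ,$$

where $D$ is the open unit disc, and $F$ still squares each coordinate. The finite group $\Gamma_\omega$ acts by rotations, hence trivially on $H_c^*$. Thus $H_c^*(A_\sigma)=H_c^*(D^k\times(S^1)^c)$, compatibly with $F^*$.

Squaring acts by $2$ on both $H^2_c(D)$ and $H^1(S^1)$. So the nonzero groups are

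$$H_c^{2k+j}(A_\sigma),\quad\text{of dimension }\tbinom cj,\quad\text{with eigenvalue }2^{k+j}\qquad(0\le j\le c).$$

In particular, **every eigenvalue on $H^m_c(A_\sigma)$ is $2^q$ for an integer $q\ge m/2$**, and

$$E(A_\sigma)=t^k(1-t)^c. \tag{5}$$

### The second partition gives an upper bound

On $B_\sigma$, write $z_i=u_ie^{-y_i}$ with $|u_i|=1$ and $y_i\ge 0$ for $i\in\hat\sigma$. This identifies $B_\sigma=T_\sigma\times L_\sigma$, where

$$T_\sigma=(S^1)^{\hat\sigma}/\Gamma,\qquad L_\sigma=\{y\in\mathbb R_{\ge0}^{\hat\sigma}:\sigma\cup\operatorname{supp}y\in\Sigma\},$$

and $F(u,y)=(u^2,2y)$. By (1), $T_\sigma$ is a compact torus of dimension $c$.

Let $C_\sigma$ be the image of $C$ in $N_{\mathbb R}/\operatorname{span}(b_i:i\in\sigma)\cong\mathbb R^c$. It is a full-dimensional convex polyhedral cone. We check that $\beta$ induces a homeomorphism $L_\sigma\to C_\sigma$.

* *Injectivity.* Suppose $y,y'\in L_\sigma$ have the same image. Adding suitable nonnegative coordinates indexed by $\sigma$ gives two points of $L$ with the same image in $C$. Hence $y=y'$.
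* *Surjectivity.* Let $x\in C$. By convexity, $\varepsilon x+\sum_{i\in\sigma}b_i\in C$ for $\varepsilon>0$. For small $\varepsilon$, the corresponding point of $L$ has support containing $\sigma$. Its coordinates indexed by $\hat\sigma$, divided by $\varepsilon$, give a preimage of the class of $x$.
* *Continuity of the inverse.* It is linear on each of finitely many closed cones covering $C_\sigma$.

If $C_\sigma\ne\mathbb R^c$, translation along an interior vector gives $C_\sigma\cong\partial C_\sigma\times[0,\infty)$. Then $H_c^*(B_\sigma)=0$.

If $C_\sigma=\mathbb R^c$, then $B_\sigma=T_\sigma\times\mathbb R^c$, and doubling acts trivially on $H_c^*(\mathbb R^c)$. So the nonzero groups are

$$H_c^{c+q}(B_\sigma),\quad\text{of dimension }\tbinom cq,\quad\text{with eigenvalue }2^{q}\qquad(0\le q\le c). \tag{6}$$

In both cases, **every eigenvalue on $H_c^m(B_\sigma)$ is $2^q$ for an integer $q\le m/2$**.

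### Conclusion

Apply (a) to both partitions. Every eigenvalue on $H^m(K)$ is $2^q$ for an integer $q$ equal to $m/2$. Hence $H^m(K)=0$ for odd $m$, and $2^q$ is the only eigenvalue on $H^{2q}(K)$. By (b) and (5),

$$\sum_q\dim H^{2q}(K)\,t^q=E(K)=\sum_{\sigma\supseteq\tau}E(A_\sigma)=h_\tau(t).$$

With the Lemma, this proves the Proposition and hence the Theorem. ∎

## 6. Consequences

The other two theorems in the introduction of [St] follow quickly.

**Corollary 1** ([St, Theorem 4.6]). *Let $P\subset N_{\mathbb R}$ be a $d$-dimensional lattice polytope with a lattice triangulation. Let $Y$ be the toric orbifold defined by the cones over the triangulation of $P\times\{1\}$. Then the coefficient of $t^i$ in the Ehrhart δ-vector $\delta_P(t)$ is $\dim H^{2i}_{\rm orb}(Y)$.*

*Proof.* This fan has convex support of dimension $d+1$, and $\psi$ is the last coordinate. By (3), $\delta^0(t)=(1-t)^{d+1}\sum_m|mP\cap N|\,t^m=\delta_P(t)$. Apply the Theorem. ∎

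For rational $\kappa\in(-1,0]$, let $f_\kappa(m)$ count the $v\in mQ\cap N$ with $\psi(v)-\lceil\psi(v)\rceil=\kappa$.

**Corollary 2** (Weighted Ehrhart reciprocity, [St, Theorem 3.7]). *Let $\Sigma$ be complete. Then $\delta^0(t)=t^d\delta^0(1/t)$. Each $f_\kappa$ is zero or a polynomial of degree $d$ with positive leading coefficient, and*

$$f_0(-m)=(-1)^df_0(m-1),\qquad f_\kappa(-m)=(-1)^df_{-1-\kappa}(m)\quad(-1<\kappa<0).$$

*Proof.* Now every $C_\sigma$ is a vector space. Computing $E(K)$ from the second partition, using (6), gives

$$h_\tau(t)=\sum_{\sigma\supseteq\tau}(t-1)^{d-|\sigma|}=t^{d-|\tau|}h_\tau(1/t).$$

Also $\tau(g^{-1})=\tau(g)$ and $\operatorname{age}(g)+\operatorname{age}(g^{-1})=|\tau(g)|$. The symmetry of $\delta^0$ follows from (4).

Write $\delta^0(t)=\sum_j\eta_jt^j$. Then $\eta_j=\eta_{d-j}\ge0$, and $\eta_j=0$ unless $0\le j\le d$. Extracting the coefficient of $t^{m+\kappa}$ in $\delta^0(t)/(1-t)^{d+1}$ gives

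$$f_\kappa(m)=\sum_{i\in\mathbb Z}\eta_{i+\kappa}\binom{m+d-i}{d}.$$

Only $0\le i\le d$ contribute, so this holds for all $m\ge0$ with the binomials read as polynomials in $m$. This proves the claim about the degree and leading coefficient. It also gives

$$(-1)^df_\kappa(-m)=\sum_{i\in\mathbb Z}\eta_{d-i-\kappa}\binom{m+i-1}{d}.$$

Substitute $i\mapsto d-i$ if $\kappa=0$, and $i\mapsto d+1-i$ otherwise. ∎
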